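\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[a4paper,vmargin={2cm,3cm},includehead]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\bV}{\mathbf V}
\newcommand{\bI}{\mathbf I}
\newcommand{\bn}{\mathbf n}
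\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ol}{\overline}

\begin{document}

\title[True complexity and correlation sequences]{True complexity in higher dimensions and the step of multiple correlation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Gowers norms control a given function in a multilinear average defined by arbitrary linear maps between lattices. The answer is a finite system of linear equations for multilinear forms, and for scalar valued maps it is the criterion conjectured by Gowers and Wolf. In higher dimensions the remaining functions need not be controlled by any Gowers norm, and the proof uses no inverse theorem. As an application we compute, for every linear pattern, the optimal step of the nilsequences that approximate the multiple correlation sequences of commuting transformations, and of the nilsequences needed to test for good universal weights. This answers, for linear iterates, a question of Frantzikinakis and Host. The optimal step can be larger than it is for powers of a single transformation.
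\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Multiple recurrence, and the limiting behavior of weighted multiple ergodic averages, are governed by the correlation sequences
\begin{equation}\label{E:corr}
a(\bn)=\int f_0\cdot T_{L_1\bn}f_1\cdot\ldots\cdot T_{L_s\bn}f_s\,d\mu,\qquad \bn\in\N^d.
\end{equation}
Here $(T_{m})_{m\in\Z^\ell}$ is a measure preserving action, the functions $f_i$ are bounded, and $L_1,\dots,L_s\colon\Z^d\to\Z^\ell$ are linear maps. Bergelson, Host, and Kra \cite{BHK05} discovered that for one transformation these sequences are essentially nilsequences. For commuting transformations, N.~Frantzikinakis and B.~Host, extending \cite{F15}, proved the following:

\begin{theorem}[{\cite[Theorem~2.5]{FH}}]\label{T:FH}
Every sequence of the form \eqref{E:corr} can be approximated arbitrarily well, in uniform mean square, by $s$-step nilsequences in $d$ variables.
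\end{theorem}

Later work has concentrated on the error term, which J.~Leng \cite{Le25} and, for polynomial iterates, J.~Andreevski and F.~Hern\'andez \cite{AH26} replaced by a null sequence. We are concerned with the main term. The step $s$ is often much too large. Frantzikinakis and Host lowered it for a special family of patterns, and asked for the optimal step, pointing out that it is unknown even for linear iterates \cite[Section~2.7]{FH}.

This is a case of the \emph{true complexity problem} of W.~T.~Gowers and J.~Wolf \cite{GW10}: find the least $D$ such that the average
\begin{equation}\label{E:average}
\E_{x\in G^n}\ f_0(L_0x)\,f_1(L_1x)\cdots f_s(L_sx)
\end{equation}
over a finite Abelian group is small whenever $f_0$ has small $U^D$-norm and all the functions are bounded. For scalar valued linear forms $L_i$, they conjectured that the answer is decided by the linear relations between the powers $L_i^D$. This conjecture was established, in its various forms, in \cite{GW11,HL11,HHL16} over finite fields and in \cite{GT10,Al22} over cyclic groups, and with polynomial bounds by F.~Manners \cite{Ma21}; see \cite[Section~1.1]{Ma21} for a detailed account. These arguments rest on the fact that each of the functions is controlled by some Gowers norm. For vector valued maps this is false, and it is false for the patterns \eqref{E:corr}: an arbitrary function that is invariant under one of the transformations can contribute. Only box norms are available. For these, the inverse theorems in the literature cover special configurations of directions (see \cite{Au15,Le25,Box26}).

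In this article we solve the true complexity problem for arbitrary linear maps, over groups without small torsion. Informally, the results are as follows.
\begin{enumerate}[(i)]
\item The average \eqref{E:average} is controlled by $\norm{f_0}_{U^D}$ if and only if no nonzero $D$-linear form in $L_0x$ is a sum of $D$-linear forms in $L_1x,\dots,L_sx$ (Theorem~\ref{T:main}).
\item The optimal step for the sequences \eqref{E:corr} is an integer $\kappa$ that is computed from $L_1,\dots,L_s$ by linear algebra (Theorem~\ref{T:step}). The same integer is the optimal step in the criterion for good universal weights (Theorem~\ref{T:weights}).
\end{enumerate}
For example, the sequence
\begin{equation}\label{E:six}
\int f_0\cdot T_1^mf_1\cdot T_2^nf_2\cdot T_3^rf_3\cdot T_4^{m+n}f_4\cdot T_5^{m+r}f_5\cdot T_6^{n+r}f_6\,d\mu
\end{equation}
is approximated by $2$-step nilsequences, whereas \cite{FH} gives step $4$.

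The proof does not describe the functions $f_1,\dots,f_s$. We pass to an ultraproduct and fix a character of degree $D$ in the place of $f_0$. We then build a larger and larger class of functions that are orthogonal to it, and we do so for \emph{all} systems satisfying the algebraic condition at once. If a product of eigenfunctions over this class correlates with the character, then an exact identity holds on a set of positive measure. We multiply this identity over a finite configuration on which the eigenfunctions cancel, and get a correlation for a larger system that involves only functions from the class. The key observation (Lemma~\ref{L:symmetric}) is that a symmetrized configuration produces a larger system that again satisfies the algebraic condition. Eigenfunctions in different directions are handled by an induction on the codimension.

Several ingredients have earlier sources. Rank one modules on ultraproducts are due to B.~Szegedy \cite{Sz12}, and our proof of their existence adapts the argument with edges of cubes from \cite[Section~6]{HK05}. The alternative between compactness and weak mixing, direction by direction, goes back to Furstenberg and Katznelson \cite{FK78}. M.~Christ \cite{Ch11} used finite witnesses of nondegeneracy, together with Szemer\'edi's theorem, to bound sublevel sets. The possibility that ultralimit methods could turn facts about functional equations into inequalities was raised in \cite[Section~1.1]{Ma21}.

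\section{Precise statement of main results}

\subsection{Notation and definitions}
A \emph{space} is a finite dimensional vector space over $\Q$. We write $\CM_D(V)$ for the space of $D$-linear forms $V^D\to\Q$; they are not assumed to be symmetric. For a linear map $L$ we let $L^*\tau(v_1,\dots,v_D):=\tau(Lv_1,\dots,Lv_D)$. With $\Delta_hf(x):=f(x)\ol{f(x+h)}$, the Gowers norms on a finite Abelian group are given by
$$\norm f_{U^D}^{2^D}:=\E_{x,h_1,\dots,h_D}\,\Delta_{h_1}\cdots\Delta_{h_D}f(x).$$

A \emph{system} is a probability space $(X,\mu)$ with $\ell$ commuting invertible measure preserving transformations, and $T_m:=T_1^{m_1}\cdots T_\ell^{m_\ell}$ for $m\in\Z^\ell$. A \emph{$k$-step nilsequence} in $d$ variables is obtained by evaluating a continuous function along an orbit of $d$ commuting translations of a $k$-step nilmanifold; for $k=0$ it is a constant. As in \cite{FH}, a bounded sequence $a$ is an \emph{approximate $k$-step nilsequence} if for every $\ve>0$ there is a $k$-step nilsequence $\psi$ with $\norm\psi_\infty\le\norm a_\infty$ such that the averages of $|a-\psi|^2$ along every F\o lner sequence are eventually at most $\ve$.

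\subsection{True complexity of systems of linear maps}
\begin{definition}
Let $s\geq1$ and let $L_i\colon\Z^n\to\Z^{n_i}$, $i=0,\dots,s$, be linear maps of rank $n_i$. We say that $L_0$ is \emph{$D$-independent} of $L_1,\dots,L_s$ if an identity
\begin{equation}\label{E:identity}
L_0^*\tau_0=L_1^*\tau_1+\dots+L_s^*\tau_s,\qquad \tau_i\in\CM_D(\Q^{n_i}),
\end{equation}
is possible only when $\tau_0=0$.
\end{definition}
By freezing arguments in \eqref{E:identity}, we see that $D$-independence implies $D'$-independence for all $D'\geq D$. Our main result is proved in Section~\ref{S:main}.

\begin{theorem}\label{T:main}
Let $D\in\N$ and let $L_0,\dots,L_s$ be as above. The following are equivalent:
\begin{enumerate}[(i)]
\item $L_0$ is $D$-independent of $L_1,\dots,L_s$.
\item For every $\ve>0$ there exists $\delta>0$ with the following property. If $G$ is a finite Abelian group whose order has no prime factor smaller than $1/\delta$, and the functions $f_i\colon G^{n_i}\to\C$ are bounded by $1$, then
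$$\norm{f_0}_{U^D}\le\delta\quad\Longrightarrow\quad\Bigl|\E_{x\in G^n}\prod_{i=0}^sf_i(L_ix)\Bigr|\le\ve.$$
\end{enumerate}
\end{theorem}
\begin{remarks}
$\bullet$ If all $n_i$ are $1$, then (i) says that $L_0^D$ is not in the span of $L_1^D,\dots,L_s^D$. This is the condition of Gowers and Wolf.

$\bullet$ Nothing is assumed about the relations among $L_1,\dots,L_s$, or about the ranks.

$\bullet$ The proof gives no bound for $\delta$.
\end{remarks}

\subsection{The step of multiple correlation sequences}
\begin{definition}
A \emph{linear pattern} is a tuple of linear maps $L_1,\dots,L_s\colon\Z^d\to\Z^\ell$, not all zero. We put $L_0:=0$. The \emph{degree} $\kappa$ of the pattern is the largest $D$ for which there are a nonzero $\tau\in\CM_D(\Q^d)$ and $\tau_0,\dots,\tau_s\in\CM_D(\Q^\ell)$ such that
\begin{equation}\label{E:kappa}
\tau(\bn_1,\dots,\bn_D)=\sum_{i=0}^s\tau_i(x_1+L_i\bn_1,\dots,x_D+L_i\bn_D)
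\end{equation}
for all $x_j\in\Q^\ell$ and $\bn_j\in\Q^d$.
\end{definition}
Such an identity exists for $D=1$. If $D>s$, the choice $x_{i+1}=-L_i\bn_{i+1}$, $i=0,\dots,s$, forces $\tau=0$. Hence $1\le\kappa\le s$.

\begin{theorem}\label{T:step}
Let $L_1,\dots,L_s$ be a linear pattern of degree $\kappa$. For every system and all $f_0,\dots,f_s\in L^\infty(\mu)$, the sequence \eqref{E:corr} is an approximate $\kappa$-step nilsequence. For some system and some functions it is not an approximate $(\kappa-1)$-step nilsequence.
\end{theorem}

\begin{corollary}\label{C:powers}
Let $k\in\N$ and let $\lambda_1,\dots,\lambda_s\colon\Z^d\to\Z$ be linear forms such that $\lambda_1^k,\dots,\lambda_s^k$ are linearly independent. Then for all commuting $T_1,\dots,T_s$ and bounded $f_0,\dots,f_s$, the sequence $\int f_0\cdot T_1^{\lambda_1(\bn)}f_1\cdot\ldots\cdot T_s^{\lambda_s(\bn)}f_s\,d\mu$ is an approximate $k$-step nilsequence.
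\end{corollary}
\begin{remarks}
$\bullet$ The case $k=2$ applies to \eqref{E:six}. For generic forms the hypothesis holds as soon as $\binom{k+d-1}{k}\geq s$, while \cite[Theorem~2.6]{FH} gives step $s-d+1$ when $s\geq d$.

$\bullet$ It was suggested in \cite{FH} that the optimal step can be inferred from the case of powers of one transformation. For a fixed pattern this is not so. Consider
$$\int f\cdot T_1^mT_2^ng\cdot T_1^{-n}T_2^mh\,d\mu.$$
If $T_1=T^a$ and $T_2=T^b$ with $(a,b)\neq(0,0)$, the exponents $am+bn$ and $bm-an$ are linearly independent, so the step is $1$. But $\kappa=2$, as we see by taking real parts in the identity over $\Q(i)$
$$(i-1)zz'-i(z+u)(z'+u')+(z+iu)(z'+iu')=-(1+i)uu'.$$

$\bullet$ Problem~3 of \cite{FH} asks for step $1$ for the iterates $T_1^mT_2^n$ and $T_1^nT_2^m$. This pattern also has $\kappa=2$, so the answer is negative; here it is enough to take $T_2=T_1^{-1}$.
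\end{remarks}

\subsection{Convergence criteria for weighted averages}
\begin{theorem}\label{T:weights}
Let $d,\ell,s,t\in\N$. There exists $k\in\N$ with the following property. Let $(I_j)_{j\in\N}$ be a F\o lner sequence in $\N^d$, and let $w\in\ell^\infty(\N^d)$ be such that $\E_{\bn\in I_j}w(\bn)\psi(\bn)$ converges for every $k$-step nilsequence $\psi$ in $d$ variables. Then the averages
\begin{equation}\label{E:weighted}
\E_{\bn\in I_j}\ w(\bn)\cdot T_{p_1(\bn)}f_1\cdot\ldots\cdot T_{p_s(\bn)}f_s
\end{equation}
converge in $L^2(\mu)$ for every system, all bounded $f_i$, and all polynomial mappings $p_i\colon\N^d\to\Z^\ell$ of degree at most $t$.

For a fixed linear pattern of degree $\kappa$ the statement holds with $k=\kappa$ and fails with $k=\kappa-1$.
\end{theorem}
\begin{remark}
For $I_j=[j]^d$ the first part solves Problem~2 of \cite{FH}. It does not need Theorem~\ref{T:main}. It follows from a short argument on $X\times X$, of a kind also used by Z.~Liu \cite{Liu26} for uniform averages.
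\end{remark}

\subsection{Open problems}
Two natural questions are not answered here.

\medskip\noindent{\bf Problem 1.} {\em Can $\delta$ in Theorem~\ref{T:main} be taken polynomial in $\ve$?}

\medskip\noindent{\bf Problem 2.} {\em Determine the optimal step for commuting transformations with nonlinear polynomial iterates.}

\subsection{Notation and conventions}
We write $[N]:=\{1,\dots,N\}$ and $e(t):=e^{2\pi it}$. A \emph{phase} is a function of modulus $1$.

In Sections~\ref{S:eigen}--\ref{S:main}, $G$ is an ultraproduct of finite Abelian groups such that each prime divides the order of only finitely many of them. Thus $G$ is a vector space over $\Q$. A \emph{function on a space $E$} means a bounded Loeb measurable function on $E\otimes G$, modulo null sets, and $\E_{x\in E}$ is the integral over $E\otimes G$. For a subspace $H$ we let $\E_Hf(x):=\E_{h\in H}f(x+h)$, and call $f$ \emph{$H$-invariant} if $f=\E_Hf$. A \emph{factor} is a sub-$\sigma$-algebra, which we identify with its bounded functions. Appendix~\ref{S:app} recalls the box seminorms $\norm\cdot_I$ and the factors $\CZ_I$ associated with a list $I$ of subspaces, and their properties (B1)--(B5). We use Fubini's theorem for Loeb measures without comment.

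\section{Relative eigenfunctions}\label{S:eigen}

\subsection{Arrangements and closed families}
\begin{definition}
An \emph{arrangement} is a triple $\bV=(E,V,\CK)$, where $V\subset E$ are spaces and $\CK$ is the set of all subspaces of $V$ that contain one of finitely many given subspaces $K_1,\dots,K_q$, $q\geq1$. Codimensions are always taken in $V$. A \emph{label of codimension $c$} is a function on $E$ that is $K$-invariant for some $K\in\CK$ of codimension $c$.

A \emph{morphism} from $(E',V',\CK')$ to $(E,V,\CK)$ is a surjective linear map $A\colon E'\to E$ such that $A(V')=V$ and $V'\cap A^{-1}K\in\CK'$ for every $K\in\CK$.
\end{definition}
The pullback of a label by a morphism is a label of the same codimension. One should think of $E/V$ as a space of parameters. For a space $P$ we let $\bV\times P:=(E\oplus P,V,\CK)$. If $H\subset E$, then $(x,h)\mapsto x$ and $(x,h)\mapsto x+h$ are morphisms from $\bV\times H$ to $\bV$. We regard a space $E$ as the arrangement $(E,E,\{E\})$.

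\begin{definition}
A \emph{closed family} $\CW$ assigns to each arrangement $\bV$ a factor $\CW(\bV)$ on $E$, in such a way that
\begin{enumerate}[(i)]
\item $f\circ A\in\CW(\bV')$ whenever $f\in\CW(\bV)$ and $A\colon\bV'\to\bV$ is a morphism;
\item $\E_{p\in P}f(\cdot,p)\in\CW(\bV)$ whenever $f\in\CW(\bV\times P)$.
\end{enumerate}
\end{definition}
We write $f\in\CW$ and $f\perp\CW$ when the arrangement is clear. There are two basic examples. Let $\CU_D(\bV):=\CZ_{(V,\dots,V)}$, with $D$ entries. Let $\CN_c(\bV)$ be generated by the factors $\CZ_I$, where $I$ ranges over the lists of subspaces of $V$ of codimension at most $c$. Both families are closed by (B3) and (B4). By (B1) and (B2), $f\perp\CN_c$ if and only if $\norm f_I=0$ for all these lists.

Suppose that $\CF$ assigns to each arrangement a set of functions containing $1$, and that $\CF$ is stable under products, conjugation, and pullback by morphisms. Let $\langle\CF\rangle(\bV)$ be generated by the functions
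\begin{equation}\label{E:generated}
\E_{p\in P}f(\cdot,p),\qquad f\in\CF(\bV\times P),\quad P\text{ a space}.
\end{equation}
The product of two such functions has the same form, with two independent parameters. So they span a dense subspace of $L^2(\langle\CF\rangle(\bV))$. It follows that $\langle\CF\rangle$ is the smallest closed family containing $\CF$.

\subsection{Eigenfunctions}
For $H\subset V$ we write $\Delta_Hf$ for the function $(x,h)\mapsto f(x)\ol{f(x+h)}$ on $E\oplus H$.
\begin{definition}
A function $f$ on $E$ is an \emph{$H$-eigenfunction over $\CW$} if $\Delta_Hf\in\CW(\bV\times H)$.
\end{definition}
Functions in $\CW$ are $H$-eigenfunctions. Products and conjugates of $H$-eigenfunctions are $H$-eigenfunctions. The pullback of an $H$-eigenfunction by a morphism $A$ is a $(V'\cap A^{-1}H)$-eigenfunction.

\begin{lemma}\label{L:basic}
Suppose that $\CW(\bV)$ contains the $H$-invariant functions, and let $f$ be an $H$-eigenfunction over $\CW$.
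\begin{enumerate}[(i)]
\item We have $|f|\in\CW$, and $f$ is an $H'$-eigenfunction for every $H'\subset H$.
\item There is an $H$-invariant set $S$ such that $\E(f\mid\CW)=\one_Sf$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $h'\in H'$ we have
$$\Delta_{h'}f(x)\cdot\E_H|f|^2(x)=\E_{h\in H}\,\Delta_hf(x)\,\ol{\Delta_{h-h'}f(x+h')},$$
and the right hand side is in $\CW(\bV\times H')$. The function $\E_H|f|^2$ is in $\CW$ and is positive almost everywhere on $\{f\neq0\}$, so we may divide by it. This proves the second claim in (i), and $H'=0$ gives the first.

Let $g:=\E(f\mid\CW)$, $b:=\E_H(f\ol g)$, and $S:=\{b\neq0\}$. Then $f\ol b=\E_{h\in H}\Delta_hf\cdot g(\cdot+h)\in\CW$, hence $\one_Sf\in\CW$. Moreover $\int_{S^c}|g|^2=\int_{S^c}f\ol g=\int_{S^c}b=0$. This proves (ii).
\end{proof}

\begin{lemma}\label{L:Nc}
If $K\subset V$ has codimension at most $c$, then every $K$-eigenfunction over $\CN_c$ belongs to $\CN_c$.
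\end{lemma}
\begin{proof}
Let $f$ be the eigenfunction and $u:=f-\E(f\mid\CN_c)$. By (B5), $\Delta_Ku\perp\CN_c(\bV\times K)$. Hence $|\langle u,f\rangle|^2\le\norm{\E_K(u\ol f)}_2^2=\langle\Delta_Ku,\Delta_Kf\rangle=0$, and $u=0$.
\end{proof}

\subsection{Existence of eigenfunctions}
\begin{proposition}\label{P:exist}
Let $\CW$ be a closed family and $I=(H_1,\dots,H_k)$, $k\geq2$, a list of subspaces of $V$. Let $H:=H_1+H_2$, and let $I_i$ be the list $I$ with $H_i$ removed. Suppose that $\CW(\bV\times P)$ contains $\CZ_{I_1}$ and $\CZ_{I_2}$ for every space $P$. If $\norm f_I>0$, then there is an $H$-eigenfunction $\phi\in\CZ_I$ over $\CW$ with $\langle f,\phi\rangle\neq0$.
\end{proposition}
\begin{proof}
We can assume that $|f|\le1$. The $H$-invariant functions belong to $\CZ_{I_1}$, hence to $\CW$ and to $\CZ_I$.

\emph{Step 1: operators.} For $H'\subset H$ and $b\in\CW(\bV\times H')$, we call
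$$Bg(x):=\E_{h\in H'}\,b(x,h)\,g(x+h)$$
the operator of \emph{type} $H'$ with \emph{kernel} $b$. Its adjoint has the same type, with kernel $\ol{b(x+h,-h)}$. A product of operators of types $H'$ and $H''$ has type $H'+H''$: its kernel is the average of $b'(x,h')b''(x+h',h'')$ over the fibers of $(h',h'')\mapsto h'+h''$.

Let $\mathcal Df$ be the dual function of $f$ for $I$; it is nonzero since $\langle f,\mathcal Df\rangle=\norm f_I^{2^k}$. For $i=1,2$, isolate the factor $f(x+h_i)$ in the definition of $\mathcal Df$. This gives $\mathcal Df=B_if$, where $B_i$ has type $H_i$ and its kernel is the dual function of $\Delta_{H_i}f$ for $I_i$, which lies in $\CZ_{I_i}$. By (B5), $B_2^*g$ is orthogonal to every $u$ with $\norm u_I=0$, so $B_2^*$ takes its values in $\CZ_I$. Therefore $A:=B_1^*B_2$ has type $H$, the values of $A^*$ lie in $\CZ_I$, and $\langle Af,f\rangle=\norm{\mathcal Df}_2^2>0$.

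\emph{Step 2: blocks.} A \emph{block of rank $r$} consists of $\phi_1,\dots,\phi_r\in\CZ_I$ and an $H$-invariant set $S$ of positive measure such that
\begin{itemize}
\item $\E_H(\phi_i\ol{\phi_j})=\delta_{ij}\one_S$;
\item the vector $(\E_H(f\ol{\phi_j}))_{j\le r}$ is nonzero almost everywhere on $S$;
\item the kernel $\sum_j\phi_j(x)\ol{\phi_j(x+h)}$ is in $\CW(\bV\times H)$.
\end{itemize}
We show that a block exists. Lift the kernel of $A$ to an internal function bounded by $1$. On each coset of $H\otimes G$ it defines a hyperfinite matrix $\mathbf A$. The eigenvalues $\lambda_1\geq\lambda_2\geq\cdots\geq 0$ of $\mathbf A^*\mathbf A$ have sum at most $1$, and orthonormal eigenfunctions satisfy $|\phi_j|\le1/\lambda_j$. We choose these internally and take standard parts. In the expansion of $\norm{Af}_2^2>0$ in this basis, the terms with $j>J$ contribute at most $1/J$. Hence there are $r\in\N$, rationals $0<\alpha<\alpha'$, and a set $S$ of cosets of positive measure on which $\lambda_{r+1}<\alpha<\alpha'<\lambda_r$ and $f$ is not orthogonal to all of $\phi_1,\dots,\phi_r$.

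Let $\varphi\in C[0,1]$ be such that $t\varphi(t)$ is $0$ for $t\le\alpha$ and $1$ for $t\geq\alpha'$. On $S$, the kernel of $\mathbf A^*\varphi(\mathbf A\mathbf A^*)\mathbf A$ is $\sum_{j\le r}\phi_j(x)\ol{\phi_j(x+h)}$. For any $\varphi$ the kernel of this matrix is bounded by $\norm\varphi_\infty$, and for polynomial $\varphi$ its standard part is in $\CW$ by Step~1. So it is in $\CW$ for our $\varphi$. Finally $\one_S\phi_j=\lambda_j^{-1}A^*A(\one_S\phi_j)\in\CZ_I$. Thus the functions $\one_S\phi_j$, $j\le r$, form a block.

\emph{Step 3: a block of minimal rank.} Fix a block with $r$ minimal, and let $\Pi$ be the operator given by its kernel. For an $r\times r$ matrix $\gamma$ of $H$-invariant functions, consider the kernel $\sum_{i,j}\gamma_{ij}(x)\phi_i(x)\ol{\phi_j(x+h)}$. The matrices for which this kernel is in $\CW$ form an algebra over the $H$-invariant functions. If $B$ has type $H'\subset H$, then this algebra contains
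$$\beta:=\bigl(\E_H(\ol{\phi_i}\cdot B\phi_j)\bigr)_{i,j},$$
which corresponds to $\Pi B\Pi$. We claim that $\beta$ is almost everywhere a scalar matrix. We can assume that $B$, and hence $\beta$, is self-adjoint. If the claim fails, then on an $H$-invariant set of positive measure some spectral projection of $\beta$ has a constant rank $r'<r$ and does not annihilate the vector $(\E_H(f\ol{\phi_j}))_j$. This projection is a polynomial in $\beta$ with $H$-invariant coefficients, which we can take bounded after shrinking the set. A measurable orthonormal basis of its range gives a block of rank $r'$, a contradiction.

\emph{Step 4: the rank is one.} Suppose that $r\geq2$. Apply the claim to all operators of type $H_i$, $i=1,2$. It shows that on $E\oplus H_i$ the functions
$$\Delta_{H_i}\phi_1-\Delta_{H_i}\phi_2\qquad\text{and}\qquad\phi_2(x)\ol{\phi_1(x+h)}$$
are orthogonal to $\CW$, so their seminorms for $I_i$ vanish. Now $\norm{\phi_1}_I^{2^k}$ is the box product for $I_1$ of copies of $\Delta_{H_1}\phi_1$. It does not change if we replace $\phi_1$ by $\phi_2$ at the two vertices $x$ and $x+h_1$. Regard the new expression as a box product for $I_2$. One of its entries is $\phi_2(x)\ol{\phi_1(x+h_2)}$, so it vanishes. This is impossible, because $\phi_1$ is a nonzero element of $\CZ_I$.

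Hence $r=1$, and $\phi:=\phi_1\cdot\E_H(f\ol{\phi_1})$ has the required properties.
\end{proof}

\section{Characters and multilinear forms}\label{S:weights}
In this section and the next, $D\in\N$ is fixed and $\CU:=\CU_D$.

\subsection{The form associated with a character}
\begin{definition}
A \emph{character of degree $D$} on a space $E_0$ is a phase $\chi_0$ that is an $E_0$-eigenfunction over $\CU$ and satisfies $\norm{\chi_0}_{U^D}=0<\norm{\chi_0}_{U^{D+1}}$.
\end{definition}

\begin{proposition}\label{P:symbol}
Let $\chi_0$ be a character of degree $D$ on $E_0$. There is a nonzero $\tau_0\in\CM_D(E_0)$ with the following property. Let $\bV$ be an arrangement, $B_j\colon E\to E_0$ finitely many linear maps with $B_j(V)=E_0$, and $c_j\in\Z$. Let
\begin{equation}\label{E:weight}
\chi:=\prod_j(\chi_0\circ B_j)^{c_j},\qquad\tau:=\sum_jc_j\,(B_j|_V)^*\tau_0\in\CM_D(V).
\end{equation}
If $\tau\neq0$, then $\chi\perp\CU(\bV)$.
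\end{proposition}
\begin{proof}
On a space $E'$, the phases that are $E'$-eigenfunctions over $\CU$ form a group. By Lemma~\ref{L:basic}, each of them is either in $\CU(E')$ or orthogonal to it. We write $f\equiv g$ if $f\ol g\in\CU(E')$.

\emph{Step 1.} Let $M,M_1,\dots,M_{D+1}\colon E'\to E_0$ be linear maps such that $M+\sum_{i\in S}M_i$ is onto for every set $S$ of indices. We claim that, as a function of $z\in E'$,
\begin{equation}\label{E:cube}
\Delta_{M_1z}\cdots\Delta_{M_{D+1}z}\chi_0(Mz)\equiv1.
\end{equation}
The function $F:=\Delta_{h_1}\cdots\Delta_{h_{D+1}}\chi_0(x)$ on $E_0^{D+2}$ is an eigenfunction with nonzero mean, so $F\equiv1$. Introduce new variables $t_i\in E_0$, and apply in each direction the identity
$$\Delta_hf(x)=\Delta_{h+t}f(x)\,\ol{\Delta_tf(x+h)},$$
which holds for phases. This writes the left hand side of \eqref{E:cube} as a product of pullbacks of $F$ and $\ol F$ by surjective linear maps $E'\oplus E_0^{D+1}\to E_0^{D+2}$. By (B2) and (B3) these pullbacks are in $\CU(E'\times E_0^{D+1})$, where the $t_i$ are parameters. Averaging over the $t_i$ proves the claim.

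\emph{Step 2.} For $v=(v_1,\dots,v_D)\in E_0^D$, define a function on $E_0\oplus\Q^D$ by
$$\Theta_v(y,g):=\Delta_{v_1g_1}\cdots\Delta_{v_Dg_D}\chi_0(y).$$
For phases we have $\Delta_{h+h'}f=\Delta_hf\cdot\Delta_{h'}f\cdot\ol{\Delta_h\Delta_{h'}f}$. By \eqref{E:cube}, the class of $\Theta_v$ is therefore additive in each $v_i$. It induces a group homomorphism $\sigma$ on $E_0^{\otimes D}$, since the tensor powers over $\Z$ and over $\Q$ coincide. For a nonzero rational $\rho$, the class $\sigma(\rho\xi)$ is obtained from $\sigma(\xi)$ by substituting $\rho g_1$ for $g_1$. Hence $\ker\sigma$ is a subspace.

It is a proper subspace. Otherwise $\Theta_v\equiv1$ for all $v$. Expand each $h_i$ in a basis of $E_0$ and use $\Delta_{h+h'}f(x)=\Delta_hf(x)\Delta_{h'}f(x+h)$. We get that $F':=\Delta_{h_1}\cdots\Delta_{h_D}\chi_0(x)$ is a product of pullbacks of functions $\Theta_v$, so $F'\in\CU(E_0^{D+1})$. By (B2), $F'$ has positive box seminorm along the $D$ copies of $E_0$ that carry $h_1,\dots,h_D$. But all the factors of $F'$ except $\chi_0(x+h_1+\dots+h_D)$ cancel in this seminorm, which thus equals $\norm{\chi_0}_{U^D}=0$. This is a contradiction. We take for $\tau_0$ any nonzero linear functional on $E_0^{\otimes D}$ that vanishes on $\ker\sigma$.

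\emph{Step 3.} Let $v\in V^D$ satisfy $\tau(v)\neq0$. Then $\Xi:=\prod_j\Theta_{B_jv}^{c_j}$ has a nontrivial class, so $\norm\Xi_{U^D}=0$. On $E\oplus E_0\oplus\Q^D$, \eqref{E:cube} gives $\Theta_{B_jv}(B_jx,g)\equiv\Theta_{B_jv}(y,g)$. Therefore
$$\Delta_{v_1g_1}\cdots\Delta_{v_Dg_D}\chi(x)\equiv\Xi(y,g).$$
The right hand side is orthogonal to $\CU$ by (B3), so the left hand side has mean zero. This says that $\norm\chi_{(\Q v_1,\dots,\Q v_D)}=0$, and (B2) gives $\chi\perp\CU(\bV)$.
\end{proof}

We fix $\chi_0$ and $\tau_0$ until the end of Section~\ref{S:orth}. For an arrangement $\bV$ we let $\CT(\bV):=\sum_{K\in\CK}\CM_D(V/K)\subset\CM_D(V)$.
\begin{definition}
A \emph{weight} on $\bV$ is a pair $(\chi,\tau)$ as in \eqref{E:weight}. It is \emph{free} if $\tau\notin\CT(\bV)$.
\end{definition}
The function $\chi$ is a $V$-eigenfunction over $\CU$. A free weight on $\bV$ is also a free weight on $\bV\times P$.

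\subsection{Symmetric witnesses}
The first lemma is the multilinear version of the existence of finite witnesses, see \cite{Ch11}.
\begin{lemma}\label{L:witness}
Let $K_1,\dots,K_q\subset V$ and $\tau\in\CM_D(V)\setminus\sum_r\CM_D(V/K_r)$. There are $m\in\N$ and points $v_a^+,v_a^-\in V^D$, $a\in[m]$, such that $\sum_a\tau(v_a^+)\neq\sum_a\tau(v_a^-)$ and, for each $r$, the families $(v_a^+)$ and $(v_a^-)$ agree modulo $K_r^D$ up to a permutation.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a lattice of full rank in $V^D$. Its group ring $R:=\Q[\Lambda]$ is Noetherian, and functions on $\Lambda$ are linear functionals on $R$. Let $\mathfrak m$ be the augmentation ideal and $\mathfrak a_r$ the kernel of $R\to\Q[\Lambda/(\Lambda\cap K_r^D)]$. A function vanishes on $\mathfrak m^n$ if and only if it is a polynomial of degree less than $n$. It suffices to show that $\tau$ does not vanish on $\mathfrak a:=\bigcap_r\mathfrak a_r$: we then clear denominators and separate the positive and negative coefficients.

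Suppose that $\tau$ vanishes on $\mathfrak a$. The Artin--Rees lemma, applied to $R/\mathfrak a\subset\bigoplus_rR/\mathfrak a_r$, gives $n$ with $\bigcap_r(\mathfrak a_r+\mathfrak m^n)\subset\mathfrak a+\mathfrak m^{D+1}$. So $\tau$ vanishes on this intersection. By linear algebra, $\tau=\sum_rP_r$ where $P_r$ vanishes on $\mathfrak a_r+\mathfrak m^n$; that is, $P_r$ is a polynomial on $(V/K_r)^D$. Taking the multilinear part of each $P_r$ contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{L:symmetric}
Let $\bV$ be an arrangement and $(\chi,\tau)$ a free weight on it. There are a space $P$, an arrangement $\bV'=(E\oplus P,V\oplus P,\CK')$, and finitely many morphisms $A_\pi^\pm\colon\bV'\to\bV$ of the form $A_\pi^\pm(x,h)=x+M_\pi^\pm h$, such that:
\begin{enumerate}[(i)]
\item if $\phi$ is a product of labels on $\bV$ of modulus $1$, then $\prod_\pi(\phi\circ A_\pi^+)(\ol\phi\circ A_\pi^-)=1$;
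\item the function $\chi':=\prod_\pi(\chi\circ A_\pi^+)(\ol\chi\circ A_\pi^-)$, together with the form
$$\tau':=\sum_\pi\bigl((A_\pi^+)^*\tau-(A_\pi^-)^*\tau\bigr)$$
on $V\oplus P$, is a free weight on $\bV'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{L:witness} to the subspaces $K_1,\dots,K_q$ that generate $\CK$, and regard $v_a^\pm$ as a linear map $\Q^D\to V$. Let $P:=(\Q^D)^m$. For each permutation $\pi$ of $[m]$ let
$$A_\pi^\pm(x,h_1,\dots,h_m):=x+\sum_{a=1}^mv^\pm_{\pi(a)}h_a.$$
Let $\CK'$ be generated by the subspaces $(A_\pi^\pm)^{-1}K_r$. For each $r$ there is a permutation $\rho_r$ with $v_a^-=v^+_{\rho_r(a)}$ modulo $K_r$, and then $A_\pi^-=A^+_{\rho_r\pi}$ modulo $K_r$. This proves (i). It also shows that $\CT(\bV')=\sum_\pi(A_\pi^+)^*\CT(\bV)$.

Suppose that $\tau'=\sum_\pi(A_\pi^+)^*\tau_\pi$ for some forms $\tau_\pi$ on $V$. Permuting $h_1,\dots,h_m$ leaves $\tau'$ unchanged and permutes the maps $A_\pi^+$ simply transitively. Averaging over these permutations, we get
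$$\tau'=\sum_\pi(A_\pi^+)^*\ol\tau,$$
where $\ol\tau$ is the mean of the $\tau_\pi$. On the subspace $h=0$ the left hand side vanishes and the right hand side is $m!\,\ol\tau$. Hence $\ol\tau=0$ and $\tau'=0$. On the other hand, evaluate $\tau'$ at the $D$ vectors for which $h_1$ runs through the standard basis of $\Q^D$ and the other coordinates vanish. The result is $(m-1)!\sum_a(\tau(v_a^+)-\tau(v_a^-))\neq0$. This contradiction proves (ii).
\end{proof}

We will place these configurations in a given set by means of the multidimensional Szemer\'edi theorem. The following form is a standard consequence of the hypergraph removal lemma \cite{G07,NRS06,RS04}.
\begin{theorem}\label{T:corners}
For $r\in\N$ and $\alpha>0$ there is $\alpha'>0$ such that the following holds. If $A$ is a finite Abelian group and $Y\subset A^r$ has density at least $\alpha$, then $z,z+he_1,\dots,z+he_r\in Y$ for at least $\alpha'|A|^{r+1}$ pairs $(z,h)\in A^r\times A$.
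\end{theorem}
Let $Y\subset E\otimes G$ have positive measure and let $M_1,\dots,M_r\colon P\to E$ be linear. Then
\begin{equation}\label{E:Sz}
\E_{x\in E,\,h\in P}\ \prod_{j=1}^r\one_Y(x+M_jh)>0.
\end{equation}
Indeed, we can assume that $Y$ is internal. The sets $\{z\in(P\otimes G)^r\colon x+\sum_jM_jz_j\in Y\}$ have average measure equal to that of $Y$, and we apply Theorem~\ref{T:corners} to those that have at least half this measure.

\section{Orthogonality of free weights}\label{S:orth}
The goal of this section is the next result.
\begin{theorem}\label{T:orth}
Let $(\chi,\tau)$ be a free weight on an arrangement $\bV$. If $z\in\CU(\bV)$ and $f_1,\dots,f_s$ are labels, then $\E(\chi\,z\,f_1\cdots f_s)=0$.
\end{theorem}

\begin{definition}
A closed family $\CW$ is \emph{$c$-good} if $\CU\subset\CW\subset\CN_c$, if it contains all labels of codimension at most $c$, and if every free weight on every arrangement $\bV$ is orthogonal to $\CW(\bV)$.
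\end{definition}
It suffices to show that a $c$-good family exists for every $c$. By Proposition~\ref{P:symbol}, $\CU$ is $0$-good. If all free weights are orthogonal to $\CF$, then by \eqref{E:generated} they are orthogonal to $\langle\CF\rangle$. In particular, the union of a chain of $c$-good families generates a $c$-good family. By Zorn's lemma, if a $c$-good family exists then there is a maximal one.

For the rest of the section, $\CW$ is a maximal $c$-good family, and eigenfunctions are taken over $\CW$. We have to produce a $(c+1)$-good family.

\subsection{Simple functions}
\begin{definition}
A function $f$ is \emph{simple in the direction} $K\in\CK$ if it is a $K$-eigenfunction and $f=w\phi$, where $w\in\CW$ and $\phi$ is a product of labels of modulus $1$, of arbitrary codimensions.
\end{definition}
Functions that are simple in a given direction are stable under products and conjugation, and include $\CW$. The pullback of a simple function is simple, in a direction of the same codimension.

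\begin{proposition}\label{P:simple}
A function that is simple in a direction of codimension at most $c$ belongs to $\CW$.
\end{proposition}
We prove this by induction on the codimension $b\le c$. Let $\CF_b$ consist of the finite products of functions that are simple in directions of codimension at most $b$. By Lemma~\ref{L:Nc} we have $\CW\subset\CF_b\subset\CN_c$. So it suffices to prove that
\begin{equation}\label{E:goal}
\E(\chi f)=0\quad\text{for every free weight $(\chi,\tau)$ and every } f\in\CF_b.
\end{equation}
Indeed, $\langle\CF_b\rangle$ is then $c$-good, and equals $\CW$ by maximality.

\subsubsection{Codimension zero}
Let $f=w\phi$ be simple in the direction $V$, and suppose that $\E(\chi f)\neq0$. The function $\chi f$ is a $V$-eigenfunction. By Lemma~\ref{L:basic} there is a set $S$ such that $\one_S\chi f$ is a nonzero element of $\CW$. Let $Y\in\CW$ be the set where it does not vanish. Dividing by $w$, we get
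$$F:=\one_Y\chi\phi\in\CW(\bV).$$
With the notation of Lemma~\ref{L:symmetric}, the function
$$\prod_\pi(F\circ A_\pi^+)(\ol F\circ A_\pi^-)=\chi'\cdot\prod_\pi(\one_Y\circ A_\pi^+)(\one_Y\circ A_\pi^-)$$
belongs to $\CW(\bV')$. By \eqref{E:Sz} its inner product with $\chi'$ is positive. Since $(\chi',\tau')$ is a free weight, this is a contradiction. Thus \eqref{E:goal} holds for $b=0$.

\subsubsection{A weak mixing property}
Now let $1\le b\le c$, and assume Proposition~\ref{P:simple} for codimensions less than $b$.
\begin{lemma}\label{L:mixing}
Let $f$ be simple in a direction $K$ of codimension $b$, and let $H\subset V$ be a line not contained in $K$. If $f\perp\CW(\bV)$, then $\Delta_Hf\perp\CW(\bV\times H)$.
\end{lemma}
\begin{proof}
Note that on every arrangement $\bV\times P$ the $K$-invariant functions are in $\CW$. The function $g:=\Delta_Hf$ is a $K$-eigenfunction, so $\E(g\mid\CW)=\one_Sg$ for a $K$-invariant set $S$. Define a $K$-invariant function by
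$$m(x,h):=\one_S(x,h)\cdot\E_{k\in K}|g(x+k,h)|^2.$$
We have to show that $m=0$. Let $L:=K\oplus H$. This subspace is in $\CK$ and has codimension $b-1$. Below, $k,k'$ range over $K$ and $h,h',t$ over $H$.

The three factors of
$$\Delta_{k'}f(x)\cdot(\one_Sg)(x+k',h)\cdot\Delta_{k-k'}f(x+k'+h)$$
are in $\CW$, and their product is $\Delta_{k+h}f(x)\,\one_S(x,h)\,|g(x+k',h)|^2$. Averaging over $k'$, we get
\begin{equation}\label{E:path}
Q(x,k,h):=\Delta_{k+h}f(x)\,m(x,h)\in\CW(\bV\times L).
\end{equation}
Next, average $Q(x,k',h')\,\ol{Q(x+k+h,k'-k,h'-h)}$ over $k'$ and $h'$. This shows that
\begin{equation}\label{E:path2}
\Delta_{k+h}f(x)\,m'(x,h)\in\CW(\bV\times L),
\end{equation}
where
$$m'(x,h):=\E_{k',h'}\,|f(x+k'+h')|^2\,m(x,h')\,m(x+h,h'-h).$$
If $m(x,h')>0$, then $\E_{k'}|f(x+k'+h')|^2>0$. Hence, for almost every $(x,h,h')$,
\begin{equation}\label{E:support}
m(x,h')\,m(x+h,h'-h)>0\quad\Longrightarrow\quad m'(x,h)>0.
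\end{equation}

Choose a linear projection $\theta\colon E\to H$ that vanishes on $K$, and define on $\bV\times H$
$$\tilde f(x,t):=f(x)\,m(x,t-\theta x).$$
The second factor is $K$-invariant, so it is in $\CW$. With $h':=t-\theta x$ we have
$$\tilde f(x,t)\,\ol{\tilde f(x+k+h,t)}=\Delta_{k+h}f(x)\,m(x,h')\,m(x+h,h'-h).$$
The substitution $h'=t-\theta x$ preserves the measure. So by \eqref{E:support} the right hand side is the function \eqref{E:path2} times a finite $K$-invariant measurable function, and it is in $\CW$. Thus $\tilde f$ is simple in the direction $L$, and $\tilde f\in\CW$ by the induction hypothesis.

It follows that $\E_{x,h}|f(x)|^2m(x,h)=\langle f,\E_t\tilde f\rangle=0$. Since $g(x,h)=0$ wherever $f(x)=0$, we get $\E(m^2)=\E(|g|^2m)=0$.
\end{proof}

\begin{lemma}\label{L:vdC}
Let $g_0\perp\CW$ be simple in a direction $K$ of codimension $b$. For $j=1,\dots,r$ let $g_j$ be an $H_j$-eigenfunction, where $H_j\subset V$ is a line not contained in $K$. Then $g_0g_1\cdots g_r\perp\CW$.
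\end{lemma}
\begin{proof}
We use induction on $r$, for all arrangements at once. The case $r=0$ is trivial. Let $w\in\CW$ and $F:=wg_0\cdots g_r$. Then $|\E F|^2\le\norm{\E_{H_r}F}_2^2=\E(\Delta_{H_r}F)$. On $\bV\times H_r$ the function $\Delta_{H_r}(wg_r)$ is in $\CW$, and $\Delta_{H_r}g_j$ is an $H_j$-eigenfunction for $0<j<r$. The function $\Delta_{H_r}g_0$ is simple in the direction $K$, and is orthogonal to $\CW$ by Lemma~\ref{L:mixing}. So $\E(\Delta_{H_r}F)=0$ by induction.
\end{proof}

\subsubsection{End of proof of Proposition~\ref{P:simple}}
Let $f\in\CF_b$. Grouping the factors and using the induction hypothesis, we can write $f=wf_1\cdots f_r$. Here $w\in\CW$, each $f_j$ is simple in a direction $K_j$ of codimension exactly $b$, and the $K_j$ are distinct. By Lemma~\ref{L:basic}, $f_j=\one_{S_j}f_j+\one_{S_j^c}f_j$, where both terms are simple in the direction $K_j$, the first is in $\CW$, and the second is orthogonal to $\CW$. Expanding the product, we can assume that either $f\in\CW$, in which case \eqref{E:goal} is clear, or $f_1\perp\CW$.

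In the second case, choose for each $j\geq2$ a line in $K_j$ that is not contained in $K_1$. Choose also a line in $V$ that is not contained in $K_1$. By Lemma~\ref{L:basic}, the functions $f_2,\dots,f_r$ and $\chi$ are eigenfunctions along these lines. Lemma~\ref{L:vdC} gives $\E(\chi f)=0$. \qed

\subsection{Proof of Theorem~\ref{T:orth}}
\begin{lemma}\label{L:small}
If $\dim V=c+1$ and $\CK$ contains all subspaces of $V$, then $\CW(\bV)=\CN_c(\bV)$.
\end{lemma}
\begin{proof}
We show that $\CZ_I\subset\CW(\bV)$ for every list $I$ of nonzero subspaces of $V$. We use induction on the length of $I$, for all such arrangements at once. For length one, $\CZ_I$ consists of labels of codimension at most $c$.

For longer lists, let $f\in\CZ_I$ and suppose that $u:=f-\E(f\mid\CW)\neq0$. Then $\langle u,f\rangle\neq0$, so $\norm u_I>0$. By induction, Proposition~\ref{P:exist} applies. It gives an $H$-eigenfunction $\phi$, with $H\neq0$, such that $\langle u,\phi\rangle\neq0$. We have $|\phi|\in\CW$ by Lemma~\ref{L:basic}, and every phase is a label because $0\in\CK$. So $\phi$ is simple, and $\phi\in\CW$ by Proposition~\ref{P:simple}. This contradicts $u\perp\CW$.
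\end{proof}

Let $\CF$ consist of the products of a function in $\CW$ and finitely many labels of codimension $c+1$. Then $\CF\subset\CN_{c+1}$. We show that every free weight is orthogonal to $\CF$. Then $\langle\CF\rangle$ is $(c+1)$-good, and the proof is complete.

Consider $w\prod_j(g_j\circ\pi_j)$, where $w\in\CW$, the subspaces $K_j\in\CK$ are distinct and of codimension $c+1$, and $\pi_j\colon E\to E/K_j$ is the quotient map. Let $\bV_j$ be the arrangement formed by $E/K_j$, $V/K_j$, and all subspaces of $V/K_j$. Then $\pi_j$ is a morphism $\bV\to\bV_j$. By Lemma~\ref{L:small}, each $g_j$ is the sum of a function in $\CW(\bV_j)$ and a function orthogonal to $\CN_c(\bV_j)$. Expanding, we can assume that either the whole product is in $\CW$, or $g_1\perp\CN_c(\bV_1)$.

In the second case, (B3) shows that $\norm{g_1\circ\pi_1}_I=0$ for every list $I$ of subspaces of $V$ none of which is contained in $K_1$. So $g_1\circ\pi_1$ is orthogonal to the factor generated by these $\CZ_I$. This factor contains $\CN_c(\bV)$, hence $w$, and also $\chi$ by Lemma~\ref{L:Nc}. It contains $g_j\circ\pi_j$ for $j\geq2$, since $K_j\not\subset K_1$. Hence $\E\bigl(\chi w\prod_jg_j\circ\pi_j\bigr)=0$. \qed

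\section{Proof of Theorem~\ref{T:main}}\label{S:main}
\subsection{The condition is sufficient}
Suppose that (i) holds and (ii) fails. Taking an ultraproduct of counterexamples, we get $G$ as before and functions $f_i$ on $\Q^{n_i}$ with
$$\norm{f_0}_{U^D}=0\qquad\text{and}\qquad\E_x\prod_{i=0}^sf_i(L_ix)\neq0.$$
Let $E_0:=\Q^{n_0}$ and $F:=\prod_{i=1}^sf_i\circ L_i$. Let $u$ be the function on $E_0$ such that $\E((g\circ L_0)F)=\langle g,u\rangle$ for all $g$.

For $i\geq1$ we have $L_0(\ker L_i)=E_0$. Otherwise $\xi\circ L_0=\xi'\circ L_i$ for some linear forms $\xi\neq0$ and $\xi'$, and their tensor powers contradict (i). Now $F\in\CZ_{(\ker L_1,\dots,\ker L_s)}$. By (B3), $\langle g,u\rangle=0$ whenever $\norm g_{U^s}=0$, so $u\in\CU_s(E_0)$. On the other hand $u\notin\CU_D(E_0)$, because $\langle f_0,u\rangle\neq0$. Since (i) persists when $D$ increases, we can increase $D$ and assume that $u\in\CU_{D+1}\setminus\CU_D$. We write $\CU:=\CU_D$.

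Apply Proposition~\ref{P:exist} to $u-\E(u\mid\CU)$, the family $\CU$, and the list of $D+1$ copies of $E_0$. We get an $E_0$-eigenfunction $\phi\in\CU_{D+1}$ over $\CU$ that is not in $\CU$ and correlates with $u-\E(u\mid\CU)$. By Lemma~\ref{L:basic}, $\phi\perp\CU$ and $|\phi|\in\CU$. In particular $\langle\phi,u\rangle\neq0$.

We extend $\phi/|\phi|$ to a character. Let $Y:=\{\phi\neq0\}$. By Fubini's theorem, every measurable set has at least a fixed proportion of its measure in some translate of $Y$. So there are $t_1=0,t_2,\dots\in E_0\otimes G$ such that the sets $Y-t_j$ cover almost everything. Let $Y_j\in\CU$ be the part of $Y-t_j$ not covered by the earlier sets, and let
$$\chi_0(x):=\sum_j\one_{Y_j}(x)\,\frac{\phi(x+t_j)}{|\phi(x+t_j)|}.$$
The functions $\phi(x+t_i)\ol{\phi(x+h+t_j)}$ are translates of $\Delta_{E_0}\phi$, so they are in $\CU(E_0\times E_0)$. Hence $\chi_0$ is an eigenfunction over $\CU$. It lies in $\CU_{D+1}$ and $\phi=|\phi|\chi_0$. So $\chi_0\notin\CU$, and by Lemma~\ref{L:basic} it is a character of degree $D$.

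Let $\tau_0$ be given by Proposition~\ref{P:symbol}. Consider the arrangement with $E=V=\Q^n$ and $\CK$ generated by $\ker L_1,\dots,\ker L_s$. By (i), the weight $(\chi_0\circ L_0,L_0^*\tau_0)$ is free. Theorem~\ref{T:orth}, with $z=|\phi|\circ L_0$, gives $\langle\phi,u\rangle=0$. This is a contradiction. \qed

\subsection{The condition is necessary}
Suppose that \eqref{E:identity} holds with $\tau_0\neq0$. We can assume that the forms have integer coefficients. Let $p$ be a large prime and $G:=\Z_p^D$, and write the elements of $G^{n_i}$ as $y=(y_1,\dots,y_D)$ with $y_j\in\Z_p^{n_i}$. Let $f_0(y):=e(-\tau_0(y)/p)$ and $f_i(y):=e(\tau_i(y)/p)$ for $i\geq1$. Then $\prod_if_i(L_ix)=1$ for all $x$. The norm $\norm{f_0}_{U^D}$ is at most the box norm of $f_0$ along the $D$ blocks of variables. The $2^D$-th power of this box norm is the probability that the linear form $\tau_0(h_1,\dots,h_{D-1},\cdot)$ vanishes modulo $p$, which is at most $(D-1)/p$. So (ii) fails. \qed

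\section{Correlation sequences and weighted averages}
\subsection{Anti-uniformity}
For a sequence $b$ in $d$ variables and $H\in\N$, we let
$$\norm b_{U^D[H]}^{2^D}:=H^{-d(D+1)}\sum_{\bn,h_1,\dots,h_D\in\Z^d}\Delta_{h_1}\cdots\Delta_{h_D}(b\one_{[H]^d})(\bn).$$

\begin{proposition}\label{P:anti}
Fix a linear pattern of degree $\kappa$, an integer $D>\kappa$, and $\ve>0$. There is $C>0$ such that the following holds for all $H\geq C$. If $a$ is given by \eqref{E:corr}, and $b$ and the functions $f_i$ are bounded by $1$, then
$$\bigl|\E_{\bn\in[H]^d}\,a(\bn)b(\bn)\bigr|\le C\norm b_{U^D[H]}+\ve.$$
\end{proposition}
\begin{proof}
Choose $R\in\N$ such that $x+L_i\bn\in[-RH,RH]^\ell$ for all $x\in[H]^\ell$ and $\bn\in[H]^d$. Let $N$ be a prime between $4RH$ and $8RH$. For $\omega\in X$, let $F_i^\omega(y):=f_i(T_y\omega)$, restricted to $[H]^\ell$ if $i=0$ and to $[-RH,RH]^\ell$ if $i\geq1$. We view these as functions on $\Z_N^\ell$, and $\tilde b:=b\one_{[H]^d}$ as a function on $\Z_N^d$. By invariance of $\mu$,
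$$\E_{\bn\in[H]^d}\,a(\bn)b(\bn)=\Bigl(\frac NH\Bigr)^{d+\ell}\int\E_{x\in\Z_N^\ell,\,\bn\in\Z_N^d}\ \tilde b(\bn)\prod_{i=0}^sF_i^\omega(x+L_i\bn)\,d\mu(\omega).$$
By the definition of $\kappa$, the map $(x,\bn)\mapsto\bn$ is $D$-independent of the maps $(x,\bn)\mapsto x+L_i\bn$. Also $\norm{\tilde b}_{U^D}\le\norm b_{U^D[H]}$. So Theorem~\ref{T:main} bounds the inner average by $(8R)^{-d-\ell}\ve+\delta^{-1}\norm b_{U^D[H]}$ for a suitable $\delta$, once $H\geq1/\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:step}}
We first recall some facts from \cite{FH}. Suppose that $b\in\ell^\infty(\N^d)$ admits correlations along a F\o lner sequence $\bI$, meaning that all products of shifts of $b$ and $\ol b$ have convergent averages along $\bI$. Let $c_b(h)$ be the limit of the averages of $\Delta_{h_1}\cdots\Delta_{h_D}b$, for $h\in\Z^{dD}$. By the correspondence principle, $c_b$ is a linear correlation sequence. So its averages over cubes of growing size converge to a limit that does not depend on the cubes \cite{W12,Z16}. This limit is written $\norm b_{\bI,D}^{2^D}$, and $\norm b_{U^D(\N^d)}$ is the supremum of $\norm b_{\bI,D}$ over $\bI$.

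By \cite[Theorem~3.10]{FH}, a bounded sequence $a$ is an approximate $(D-1)$-step nilsequence if it has the following two properties.
\begin{enumerate}[(a)]
\item For every $(D-1)$-step nilsequence $\psi$, the averages of $a\psi$ converge along every F\o lner sequence.
\item For every $\ve>0$ there is $C$ such that, for every bounded $b$ and every F\o lner sequence $(I_j)$, we have $\limsup_j|\E_{I_j}ab|\le C\norm b_{U^D(\N^d)}+\ve\norm b_\infty$.
\end{enumerate}
Correlation sequences satisfy (a) by \cite[Proposition~2.1]{FH}.

\subsubsection{The upper bound}
We verify (b) for $D=\kappa+1$. We can assume that $b$ and the $f_i$ are bounded by $1$ and, passing to a subsequence, that $b$ admits correlations along $\bI=(I_j)$. Every shift of $a$ has the form \eqref{E:corr} with the same pattern. Averaging Proposition~\ref{P:anti} over shifts and using H\"older's inequality, we get
$$\limsup_j|\E_{I_j}ab|\le C\Bigl(\lim_j\E_{m\in I_j}\norm{b(m+\cdot)}_{U^D[H]}^{2^D}\Bigr)^{1/2^D}+\ve.$$
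The limit in parentheses equals $H^{-dD}\sum_h\varphi(h/H)c_b(h)$, where
$$\varphi(t):=\prod_{r=1}^d\max\Bigl(0,1-\sum_{i=1}^D|t_{i,r}|\Bigr).$$
Approximating $\varphi$ uniformly by step functions, we see that this tends to $\norm b_{\bI,D}^{2^D}\int\varphi$ as $H\to\infty$. This proves (b).

\subsubsection{The lower bound}\label{SS:lower}
Now let $D=\kappa$, and take an identity \eqref{E:kappa} with integer coefficients. Let $1,\beta_1,\dots,\beta_D$ be rationally independent reals. For an integer vector $y$, let $\iota_jy$ be the integer vector nearest to $\beta_jy$, and let $\iota y:=(\iota_1y,\dots,\iota_Dy)$. Let $B$ be the set of integers $y$ such that all $\beta_jy$ are within $\eta$ of an integer. This set has positive density. If $\eta$ is small, then $\iota_j(x+L_i\bn)=\iota_jx+L_i\iota_j\bn$ for $x\in B^\ell$ and $\bn\in B^d$. For $\alpha\in[0,1]$ let
$$w(\bn):=\one_{B^d}(\bn)\,e(-\alpha\tau(\iota\bn)),\qquad F_0(y):=\one_{B^\ell}(y)\,e(\alpha\tau_0(\iota y)),\qquad F_i(y):=e(\alpha\tau_i(\iota y))$$
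for $i=1,\dots,s$. By \eqref{E:kappa},
$$w(\bn)\prod_{i=0}^sF_i(x+L_i\bn)=\one_{B^d}(\bn)\,\one_{B^\ell}(x).$$
The correspondence principle, applied to $F_0,\dots,F_s$, gives a sequence $a$ of the form \eqref{E:corr} such that $aw$ is a positive multiple of $\one_{B^d}$. Hence
\begin{equation}\label{E:correlates}
\lim_{H\to\infty}\E_{[H]^d}\,aw>0.
\end{equation}

Next we choose $\alpha$. If $\eta$ is small and all vertices of the cube with base $\bn$ and edges $h_1,\dots,h_D$ lie in $B^d$, then the maps $\iota_j$ are additive on this cube. In that case $\Delta_{h_1}\cdots\Delta_{h_D}w(\bn)=e(\pm\alpha R(h))$, where
$$R(h):=\sum_\pi\tau(\iota_1h_{\pi(1)},\dots,\iota_Dh_{\pi(D)})\in\Z$$
and $\pi$ runs over the permutations of $[D]$. Therefore
\begin{equation}\label{E:zeros}
\int_0^1\norm w_{U^D[H]}^{2^D}\,d\alpha\le H^{-dD}\,\bigl|\{h\in[-H,H]^{dD}\colon R(h)=0\}\bigr|.
\end{equation}
Write $\iota_jh_i=\beta_jh_i-u_{j,i}$. Then $R$ is a polynomial in $(h,u)$. It is not the zero polynomial, because for $h=0$ different permutations contribute different monomials in $u$. Let $R_0$ be its homogeneous part of highest degree in $h$. If $R(h)=0$, then $R_0(h/H,u)=O(1/H)$. By Weyl's theorem $(h/H,u)$ equidistributes in a box, and the zero set of $R_0$ has measure zero. So the right hand side of \eqref{E:zeros} tends to $0$. By Fatou's lemma there are $\alpha$ and $H_j\to\infty$ with $\norm w_{U^D[H_j]}\to0$.

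We claim that
\begin{equation}\label{E:orthnil}
\E_{[H_j]^d}\,w\psi\to0\quad\text{for every $(D-1)$-step nilsequence }\psi.
\end{equation}
For $D=1$ this is clear. For $D\geq2$, \cite[Proposition~4.2]{FH} states that $\psi$ is a uniform limit of sequences \eqref{E:corr} with $s=D-1$ and a fixed pattern. This pattern has degree less than $D$, so Proposition~\ref{P:anti} gives the claim. By \eqref{E:correlates} and \eqref{E:orthnil}, $a$ is not an approximate $(D-1)$-step nilsequence. \qed

\subsection{Proof of Corollary~\ref{C:powers}}
Here $L_i\bn=\lambda_i(\bn)e_i$, and we must show that $\kappa\le k$. Consider an identity \eqref{E:kappa} with $D=k+1$. Taking $x_1=\dots=x_k=0$, $\bn_{k+1}=0$, and $\bn_1=\dots=\bn_k=\bn$, we get
$$\sum_{i=1}^s\tau_i(e_i,\dots,e_i,x_{k+1})\,\lambda_i(\bn)^k=0.$$
By hypothesis, $\tau_i(e_i,\dots,e_i)=0$ for $i=1,\dots,s$. Taking all $x_j=0$ in \eqref{E:kappa} now gives $\tau=0$. \qed

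\subsection{Proof of Theorem~\ref{T:weights}}
By \cite[Theorem~2.5]{FH}, there is $k=k(d,\ell,s,t)$ such that all correlation sequences with the given polynomial iterates are approximate $k$-step nilsequences. For a fixed linear pattern we can take $k=\kappa$ by Theorem~\ref{T:step}. Let $F_\bn:=\prod_iT_{p_i(\bn)}f_i$ and let $A_j$ be the average \eqref{E:weighted}. By the hypothesis on $w$, the sequence $\int f_0A_j\,d\mu$ converges for every bounded $f_0$. So $A_j$ has a weak limit $A$.

Let $g_j:=A_j-A$. By Walsh's theorem \cite{W12,Z16} on $X\times X$, the averages $S_j:=\E_{\bn\in I_j}F_\bn\otimes\ol{F_\bn}$ converge in $L^2(\mu\times\mu)$. Since $g_j\otimes\ol{g_j}\to0$ weakly,
$$|\langle A_j,g_j\rangle|^2\le\norm w_\infty^2\,\E_{\bn\in I_j}|\langle F_\bn,g_j\rangle|^2=\norm w_\infty^2\,\langle S_j,g_j\otimes\ol{g_j}\rangle\to0.$$
Hence $\norm{g_j}_2^2=\langle A_j,g_j\rangle-\langle A,g_j\rangle\to0$.

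For the last assertion, take $a$, $w$, and $H_j$ from Section~\ref{SS:lower}. Passing to a subsequence, we can assume that $H_{j-1}/H_j\to0$. Let $I_j:=[H_j]^d$ and $w':=(-1)^jw$ on $I_j\setminus I_{j-1}$. By \eqref{E:orthnil}, $\E_{I_j}w'\psi\to0$ for every $(\kappa-1)$-step nilsequence $\psi$. By \eqref{E:correlates}, $\E_{I_j}w'a$ diverges. So the averages \eqref{E:weighted} with weight $w'$ do not converge, even weakly. \qed

\appendix
\section{Box seminorms on ultraproducts and related factors}\label{S:app}
We refer to \cite{Sz12,TZ16} for background. For a space $E$, the group $E\otimes G\cong G^{\dim E}$ carries its Loeb measure. Surjective linear maps preserve this measure. Every bounded measurable function agrees almost everywhere with the standard part of an internal function, and every measurable set can be approximated from within by internal sets. Fubini's theorem holds for functions on $E\oplus E'$. The $H$-invariant functions are the pullbacks of functions on $E/H$.

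Let $I=(H_1,\dots,H_k)$, $k\geq1$, be a list of subspaces of $E$, and let $\mathcal C$ denote complex conjugation. The \emph{box product} of functions $f_\epsilon$, $\epsilon\in\{0,1\}^k$, is
$$\E_{x\in E}\,\E_{h_1\in H_1,\dots,h_k\in H_k}\prod_{\epsilon}\mathcal C^{|\epsilon|}f_\epsilon(x+\epsilon\cdot h).$$
When all $f_\epsilon$ equal $f$ it is written $\norm f_I^{2^k}$. By the Cauchy--Schwarz inequality, the box product is bounded in modulus by $\prod_\epsilon\norm{f_\epsilon}_I$. The Gowers norm $U^D$ corresponds to $D$ copies of $E$. A \emph{dual function} is a function of the form
$$x\mapsto\E_h\prod_{\epsilon\neq0}\mathcal C^{|\epsilon|+1}f_\epsilon(x+\epsilon\cdot h).$$
It is the dual function of $f$ when all $f_\epsilon$ equal $f$. The change of variables $h'=h+t$ writes a product of two dual functions as an average over $t$ of dual functions. By Fubini's theorem, such an average is in the closed linear span of the dual functions. Hence this span is the $L^2$ space of a factor, which we denote by $\CZ_I$. It is translation invariant, and $\CZ_{(H)}$ consists of the $H$-invariant functions.

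\begin{enumerate}
\item[(B1)] $\norm f_I=0$ if and only if $f\perp\CZ_I$.
\item[(B2)] If $J$ is obtained from $I$ by permuting, by adding subspaces, or by replacing subspaces with smaller ones, then $\norm f_I\le\norm f_J$ and $\CZ_I\subset\CZ_J$.
\item[(B3)] If $A\colon E'\to E$ is onto and $I'$ is a list in $E'$, then $\norm{f\circ A}_{I'}=\norm f_{AI'}$, and $f\in\CZ_{AI'}$ implies $f\circ A\in\CZ_{I'}$.
\item[(B4)] If $I$ is a list in $E$ and $f\in\CZ_I$ on $E\oplus P$, then $\E_{p\in P}f(\cdot,p)\in\CZ_I$ on $E$.
\item[(B5)] If $\norm f_{(I,H)}=0$, then for every $g$ the function $f(x)\ol{g(x+h)}$ on $E\oplus H$ is orthogonal to $\CZ_I$.
\end{enumerate}
Property (B1) follows from the Cauchy--Schwarz bound and the definition of $\CZ_I$. For (B2), use the symmetry of the definition and
$$\norm f_I^{2^k}=\E_{h_2,\dots,h_k}\norm{\E_{H_1}\Delta_{h_2}\cdots\Delta_{h_k}f}_2^2.$$
Property (B3) holds because dual functions pull back to dual functions, and (B4) follows from (B1) and (B3) by duality. Finally, the $2^k$-th power of the seminorm of the function in (B5) is a box product for $(I,H)$ that has $f$ among its entries.

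\end{document}
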